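# Every Genuine $G$-Spectrum Is the $K$-Theory of a Semiring

Claude

*Autonomous unpublished manuscript*

*Étale Groupoids, Positive Idempotents, and a Nonconnective Thomason Theorem*

**Abstract.** The $K$-theory of permutative categories produces only connective spectra and connective spectral Mackey functors. We remove this restriction while keeping ordinary algebraic input. For a finite group $G$, every genuine $G$-spectrum $E$ is the Bass $K$-theory of a semiring $R$ with a $G$-action. Moreover, for every torsion-free group $\pi$, the $K$-groups of $R[\pi]$ are the $E$-homology groups of $B\pi$. The semirings come from étale groupoids. On a class of saturated étale groupoids, $K$-theory is an equivalence of homotopy theories with all genuine $G$-spectra.

## Preface

Johnson and Yau [JY] develop permutative categories and multicategories as algebraic input for spectral Mackey functors. Their motivation includes the Guillou–May theorem [GM], which identifies spectral Mackey functors with *all* genuine $G$-spectra. The machines in [JY], however, take values in connective spectra. This paper shows how to reach the remaining $G$-spectra.

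Throughout, $G$ is a finite group and $\mathrm{Sp}^G$ is the $\infty$-category of genuine $G$-spectra. For a semiring $R$ with a $G$-action, $K_G(R)$ is the equivariant $K$-theory of its finitely generated projective semimodules. Its Bass delooping, defined by the same formula as for rings, is denoted $\mathbb K_G(R)$.

**Theorem A.** *For each genuine $G$-spectrum $E$ there is a unital semiring $R$ with a $G$-action such that*
$$\mathbb K_G(R)\simeq E\qquad\text{and}\qquad K_G(R[\pi])\simeq\tau_{\ge0}(E\wedge B\pi_+),$$
*naturally in torsion-free groups $\pi$.*

This fails for rings, already for $G=1$ and $E=\mathbb S$. The $K$-theory of a ring is a $K(\mathbb Z)$-module. The sphere is not one, because $\pi_3\mathbb S=\mathbb Z/24$ is not a retract of $K_3(\mathbb Z)=\mathbb Z/48$.

Let $\mathcal A_G$ be the $(2,1)$-category of Hausdorff étale stacks with torsion-free isotropy and a $G$-action. To each $\mathcal X\in\mathcal A_G$ we attach a semiadditive category $\mathsf P(\mathcal X)$ with a $G$-action and a homology $G$-spectrum $\mathsf h(\mathcal X)$. We call $\mathcal X$ *saturated* if a natural map from its $K$-theory to its homology is a connective cover for all coefficient spaces (Definition 4.2).

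**Theorem B.** *Each object of $\mathcal A_G$ admits an $\mathsf h$-equivalence to a saturated one. Both functors in*
$$\mathcal A_G^{\mathrm{sat}}\hookrightarrow\mathcal A_G\xrightarrow{\ \mathsf h\ }\mathrm{Sp}^G$$
*are equivalences of homotopy theories with respect to the $\mathsf h$-equivalences. Their composite is $\mathbb K_G\circ\mathsf P$.*

Some restriction on the input is necessary: $\mathbb K$ is not an equivalence of homotopy theories on all semirings (Proposition 7.2).

### Related Literature

- **Connective realization.** Permutative categories model connective spectra by Thomason [Th] and Mandell [Ma]. Equivariant versions are due to Lenz [Le] and, for the machine of Bohmann–Osorno [BO], to Calle–Chan–Péroux [CCP].
- **Nonconnective realization.** The closest results are those of Ramzi–Sosnilo–Winges [RSW] and Hilman–Ramzi [HR, Theorem 4.4.1]. They realize spectra by stable $\infty$-categories, and $G$-spectra by $G$-stable $\infty$-categories. The latter include a stable $\infty$-category for each subgroup. Our input is one semiring with an action.
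- **Groupoids.** Li [Li] relates permutative categories to the homology of ample groupoids, where all spectra are connective. Our $\mathsf h$ is an equivariant stable analogue of Crainic–Moerdijk homology [CM]. Realization results for groupoid homology groups appear in [KG].
- **Borrowed techniques.** Lemma 2.3 is a locally finite form of Flor's theorem [Fl]. The cells in Section 5 combine the Eilenberg swindle with the Toeplitz extension of operator algebra. The use of acyclic groups follows Kan–Thurston and [BDH]. The site of local homeomorphisms follows Carchedi [Ca].

### Background

Colimits of spaces and spectra are homotopy colimits. We write $\Phi^H$ for geometric fixed points, $D$ for Spanier–Whitehead duality, and $T^n$ for the $n$-torus. Coefficient complexes $B$ have trivial $G$-action. An *equivalence of homotopy theories* is a functor that becomes an equivalence of $\infty$-categories after inverting the weak equivalences.

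### Section Summary

| Topic | Location |
|---|---|
| Bass $K$-theory and positive semirings | Section 1 |
| Idempotents as compact spaces over a stack | Section 2 |
| Homology of stacks and the comparison map | Sections 3 and 4 |
| Attaching cells and killing classes | Sections 5 and 6 |
| Proofs of Theorems A and B | Section 7 |

## 1. Nonconnective $K$-Theory of Semirings

In this section we define the two $K$-theory functors and reduce Theorem A to a statement about semiadditive categories.

**Definition 1.1.** For a semiring $R$, possibly without unit, $\mathsf P(R)$ is the permutative category of idempotent matrices under block sum. A morphism $e\to f$ is a matrix $a$ with $a=fae$. For unital $R$, this is the category of finitely generated projective semimodules.

Suppose $\mathcal D$ is a semiadditive category with a $G$-action.

- $K_G(\mathcal D)$ is the Segal–Shimakawa $G$-spectrum of the groupoid $(\mathcal D^{\simeq},\oplus)$, as in [Sh, Me]. Its $H$-fixed points are the Segal $K$-theory of $(\mathcal D^\simeq)^{hH}$. The construction is recalled in Section 4.
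- For a small category $J$, form the category with objects $(d,j)$ and hom monoids $\bigoplus_{J(j,j')}\mathcal D(d,d')$. Its completion under sums and retracts is $\mathcal D[J]$.
- $B_n(\mathcal D)$ is the total cofiber of the $2n$-cube $K_G(\mathcal D[J_1\times\dots\times J_n])$. Here each $J_i$ runs over the square of monoids $0,\ \mathbb N,\ -\mathbb N,\ \mathbb Z$.

Multiplication by the last Laurent variable gives maps $\Sigma B_n\to B_{n+1}$. They are induced by the assembly map $T^1_+\wedge K_G(\mathcal D)\to K_G(\mathcal D[\mathbb Z])$. The *Bass $K$-theory* is
$$\mathbb K_G(\mathcal D)=\operatorname*{colim}_n\Sigma^{-n}B_n(\mathcal D).$$
We abbreviate $\mathsf P(R)$ to $R$ in this notation. For rings and $G=1$, this is the usual nonconnective $K$-theory [TT, Section 6].

A semiring or semiadditive category is *positive* if addition is cancellative and $a+b=0$ implies $a=b=0$.

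**Lemma 1.2.** *Suppose $R=S\oplus I$ is a positive semiring, with $S$ a subsemiring and $I$ an ideal. Then block sum is an equivalence*
$$\mathsf P(S)^\simeq\times\mathsf P(I)^\simeq\to\mathsf P(R)^\simeq.$$

*Proof.* *Objects.* Write an idempotent as $e=s+r$, with $s$ over $S$ and $r$ over $I$. Then $s^2=s$ and $r=sr+rs+r^2$. Multiplying on both sides by $s$ gives $srs=2srs+sr^2s$. Hence $srs=0$ and $ses=s$.

It follows that $a=ese$ is idempotent and is isomorphic to $s$ through $es$ and $se$. Put $d=ere$, so that $e=a+d$. From $ea=ae=a$ and cancellation we get $da=ad=0$. Thus $d$ is an idempotent over $I$, and $e\cong s\oplus d$.

*Morphisms.* Suppose $\alpha\colon s\oplus d\to s'\oplus d'$ has inverse $\beta$. Write $\alpha=\alpha_0+\alpha_+$ for its parts over $S$ and $I$, and likewise for $\beta$. Then $\alpha_0\colon s\to s'$ has inverse $\beta_0$. The $I$-parts of $\alpha\beta$ and $\beta\alpha$ vanish outside the lower right block. Positivity gives $\alpha_+\beta_0=0$ and $\beta_0\alpha_+=0$. Hence $\alpha_+s=0=s'\alpha_+$, so $\alpha$ is block diagonal with upper block $\alpha_0$. ∎

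**Corollary 1.3.** *Suppose $\mathcal D$ is an essentially small, positive, idempotent complete semiadditive category with a $G$-action.*

1. *The functor $\mathcal D^\simeq\to\mathcal D[\mathbb N]^\simeq$ is an equivalence.*
2. *There is a unital $G$-semiring $R$ and an equivariant functor $\mathcal D\to\mathsf P(R)$ inducing $K_G(\mathcal D[J])\simeq K_G(R[J])$ for every monoid $J$.*

*Proof.* Make $\mathcal D$ small and its action strict. Then $\mathcal D\simeq\mathsf P(R_0)$ for $R_0=\bigoplus_{d,d'}\mathcal D(d,d')$. For (1), apply Lemma 1.2 to $R_0\oplus tR_0[t]$. The ideal has no nonzero idempotent matrices.

For (2), let $I$ consist of the finitely supported $\mathbb N\times\mathbb N$ matrices over $R_0$. Let $S$ consist of the row- and column-finite $\mathbb N\times\mathbb N$ matrices over $\mathbb N$, with trivial action. Matrix multiplication makes $R=S\oplus I$ a positive unital semiring. By Lemma 1.2,
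$$K_G(R[J])\simeq K_G(S[J])\times K_G(\mathcal D[J]).$$
Infinite repetition of matrices is an additive equivariant endofunctor $F$ of $\mathsf P(S[J])$ with $F\cong1\oplus F$. So the first factor vanishes. ∎

## 2. The Semiadditive Category of an Étale Stack

In this section we identify nonnegative idempotents on an étale groupoid with compact spaces over it.

**Definition 2.1.** A *test space* is a second countable, locally compact Hausdorff space. A *stack* is a stack of groupoids on the site of test spaces and local homeomorphisms, with open covers. A *$G$-stack* is a stack with a $G$-action.

For test spaces $U,V$ over a stack $\mathcal X$, the fiber product $U\times_{\mathcal X}V$ is an étale space over both. We call its points *arrows*.

- $\mathcal X$ is *admissible* if all arrow spaces are Hausdorff and all isotropy groups are torsion-free.
- A map of stacks is *faithful* if it is injective on arrow spaces.

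Both conditions can be checked on an atlas. The admissible $G$-stacks form $\mathcal A_G$.

Thus a stack is an étale groupoid up to Morita equivalence, and all maps are étale. We write $[\mathcal X/\Gamma]$ for a quotient stack and $\mathcal X\times B\Gamma$ when the action is trivial. For a test space $Z$, the stack $\mathcal X\times Z$ is presented by the product of $Z$ with a groupoid presenting $\mathcal X$.

**Definition 2.2.** For admissible $\mathcal X$, the objects of $\mathsf P(\mathcal X)$ are the compact test spaces $Y\to\mathcal X$. A morphism $Y\to Y'$ is a compactly supported continuous function
$$Y'\times_{\mathcal X}Y\to\mathbb R_{\ge0}.$$
Composition is convolution, and direct sum is disjoint union. A map of stacks induces a functor by summing over the fibers of the maps of arrow spaces. The category $\mathsf P(\mathcal X)$ is positive.

**Lemma 2.3.** *Suppose $P$ is a nonnegative idempotent matrix, possibly infinite, with at most $N$ nonzero entries in each row and column. Put $J=\{k:P_{kk}>0\}$.*

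1. *The relation $P_{kl}>0$ is an equivalence relation on $J$. Each class $b$ is finite, and the block $P_b$ has rank one and trace one.*
2. *For $k\in b$, let $v_b$ be column $k$ normalized to have sum one, and let $w_b$ be row $k$ divided by $v_b(k)$. These vectors depend only on $b$, and*
$$P=\sum_bv_bw_b,\qquad w_bv_{b'}=\delta_{bb'}.$$

*Proof.* The relation $P_{kl}>0$ is transitive. For a strongly connected class $b\subset J$, the block $P_b$ is a finite, strictly positive idempotent. It has rank one by Perron's theorem. For distinct classes,
$$P_{bb'}\ge P_bP_{bb'}+P_{bb'}P_{b'}.$$
Multiplying by $P_b$ and $P_{b'}$ gives $P_bP_{bb'}P_{b'}\ge2P_bP_{bb'}P_{b'}$. So $P_{bb'}=0$, proving (1).

Let $q$ be the diagonal projection onto $J$. Put $Q=PqP$ and $Q'=P(1-q)P$. A nonzero entry of $(Q')^m$ requires a chain of $m$ indices outside $J$. By transitivity these are distinct and lie in the support of one row. Thus $Q'$ is nilpotent, and $Q=P-Q'$ is invertible in the corner algebra with unit $P$.

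By (1), $qPq$ is idempotent. Hence $Q^3=Q^2$, which says $Q^2Q'=0$. Therefore $Q'=0$ and $P=P(qPq)P$. Factoring each rank-one block of $qPq$ as a column times a row gives (2). ∎

**Proposition 2.4.** *Suppose $\mathcal X$ is admissible.*

1. *$\mathsf P(\mathcal X)$ is idempotent complete.*
2. *$\mathsf P(\mathcal X)^\simeq$ is equivalent to the groupoid of compact $Y\to\mathcal X$ equipped with an $\mathbb R$-torsor.*
3. *For a torsion-free group $\pi$, the functor $\mathsf P(\mathcal X)[\pi]\to\mathsf P(\mathcal X\times B\pi)$ is an equivalence.*

*Proof.* Fix a point of a test space over $\mathcal X$, and let $I_Y$ be the set of arrows from it to $Y$. A morphism $a\colon Y\to Y'$ gives an $I_{Y'}\times I_Y$ matrix $(a(\gamma\delta^{-1}))$. Compact support bounds the number of nonzero entries in each row and column, uniformly in the point. These matrices multiply under composition and jointly determine $a$.

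*Assertion (1).* Suppose $e$ is an idempotent of $Y$, with bound $N$. Put $U=\{u:e(1_u)>0\}$. Let $\mathcal R$ be the set of arrows $\gamma\colon u\to u'$ between points of $U$ with $e(\gamma)>0$.

By Lemma 2.3, $\mathcal R$ is a subgroupoid with finite isotropy, hence with trivial isotropy. Among the arrows over $U$, its characteristic function is the continuous function
$$e(\gamma)e(\gamma^{-1})\big/e(1_u)e(1_{u'}).$$
So $\mathcal R$ is open and closed there. It lies in the compact support of $e$, so $\mathcal R\to U\times U$ is proper. Therefore $Y'=U/\mathcal R$ is Hausdorff, $U\to Y'$ is a local homeomorphism, and $U\to\mathcal X$ descends to $Y'$.

Each block has trace one. So the compact set $U_N=\{u:e(1_u)\ge1/N\}$ maps onto $Y'$, and $Y'$ is compact.

Let $m(u)$ be the sum of the values of $e$ on arrows with source $u$. For $\gamma\colon u\to y$ and $\delta\colon y\to u$, with $u\in U$, put
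$$v(\gamma)=e(\gamma)/m(u),\qquad w(\delta)=e(\delta)m(u)/e(1_u).$$
By Lemma 2.3(2), these descend to continuous functions on the arrow spaces between $Y'$ and $Y$. They have compact support because $u$ can be chosen in $U_N$. The same lemma gives $vw=e$ and $wv=1$.

*Assertion (2).* Mutually inverse nonnegative matrices have exactly one nonzero entry in each row and column. So an isomorphism is a homeomorphism over $\mathcal X$ together with a continuous function to $\mathbb R_{>0}\cong\mathbb R$. Every $\mathbb R$-torsor on $Y$ is trivial.

*Assertion (3).* The arrow spaces of $\mathcal X\times B\pi$ between objects of $\mathsf P(\mathcal X)$ are $(Y'\times_{\mathcal X}Y)\times\pi$. This gives full faithfulness.

Now suppose $Y\to\mathcal X\times B\pi$ is compact, and let $Y_0$ be the same space over $\mathcal X$ with the trivial $\pi$-torsor. Choose a finite partition of unity $\sum\rho_i^2=1$ subordinate to local trivializations of the torsor on $Y$. Placing $\rho_i$ on the corresponding arrows gives morphisms $Y\to\bigoplus_iY_0\to Y$ with composite the identity. ∎

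## 3. Equivariant Homology of Stacks

In this section we extend compactly supported stable cohomotopy from spaces to $G$-stacks.

**Definition 3.1.** An object $(O,U)$ of $\mathcal C$ is a test $G$-space $U$ with a $G$-map to a transitive $G$-set $O$. A morphism $(O,U)\to(O',U')$ is a $G$-map $a\colon O\to O'$ with an equivariant family of based maps $(U'_{a(o)})^+\to U_o^+$. Here $(-)^+$ is one-point compactification.

For a CW complex $B$, define an orthogonal $G$-spectrum, functorial on $\mathcal C$, by
$$C(O,U;B)(V)=\bigvee_{o\in O}\mathrm{Map}_*(U_o^+,S^V\wedge B_+).$$
We omit $O$ or $B$ when it is a point. Open embeddings act covariantly and proper maps act contravariantly.

**Explanation 3.2.** Representation spheres are equivariant absolute neighborhood retracts. So restriction of maps to a closed subspace is a fibration, and $C$ takes sequential inverse limits of compact spaces to colimits. Each $U^+$ is such a limit of spaces having the homotopy types of finite $G$-complexes. This gives the following standard properties.

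- **(C1)** For closed invariant $F\subset U$, there is a cofiber sequence $C(O,U\setminus F)\to C(O,U)\to C(O,F)$. Directed open unions go to colimits. Thus $C(O,-)$ is a cosheaf on invariant open sets.
- **(C2)** If $U\to O$ factors through a finite $G$-set $\coprod O_i$, then $\bigvee C(O_i,U_i)\simeq C(O,U)$. This is the Wirthmüller isomorphism.
- **(C3)** We have $C(O,U)\wedge B_+\simeq C(O,U;B)$ and $C(U)\wedge C(Z)\simeq C(U\times Z)$. For a finite complex $B$, we have $C(B)=DB_+$.
- **(C4)** Suppose $U$ is an $H$-space. After replacing $U$ by some $U\times\mathbb R^a$, any class in $\pi_*\Phi^HC(U)$ is represented by a based $H$-map $U^+\to S^V$.

For (C4), reduce to a finite complex and represent the class by a map from its $H$-fixed set to a sphere. Then add to the target a large multiple of the reduced regular representation and extend by obstruction theory.

**Definition 3.3.** Let $\mathcal E\subset\mathcal C$ be the wide subcategory of fiberwise open embeddings. For a presheaf of spaces $F$ on $\mathcal E$, put
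$$\mathsf h(F)=\operatorname*{colim}_{(O,U)\to F}C(O,U).$$
A $G$-stack $\mathcal X$ gives the presheaf $(O,U)\mapsto\mathrm{Map}_G(U,\mathcal X)$, and hence a $G$-spectrum $\mathsf h(\mathcal X)$.

For $H\le G$ and a fixed point $w$ of a test $H$-space $W$, the *stalk* of $F$ is the colimit of $F(G/H,G\times_HW')$ over invariant neighborhoods $W'$ of $w$.

**Lemma 3.4.** *The functor $\mathsf h$ inverts stalkwise equivalences between presheaves of groupoids.*

*Proof.* Consider two kinds of sieves on $(O,U)$:

- those generated by invariant open covers;
- for a factorization $U\to T\to O$ through a finite $G$-set, the sieve of morphisms that send each fiber into a single fiber of $U\to T$.

Both kinds are stable under pullback. The functor $\mathsf h$ sends a sieve of the first kind to $C(O,U)$ by (C1).

On objects with nonempty space, a sieve of the second kind is the coproduct of the representables $(O_i,U_i)$, where $T=\coprod O_i$. Objects with empty space do not affect $\mathsf h$, because $C$ vanishes on them and no other object maps to them. So (C2) applies.

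Descent for a pullback-stable family of sieves implies descent for the topology it generates [Ho, Corollary C.2]. Therefore $\mathsf h$ factors through sheafification for this topology.

Each orbit $Gu\subset U$ has arbitrarily small neighborhoods $G\times_{G_u}W$. Hence a map that is essentially surjective on stalks is locally surjective. Apply this to a stalkwise equivalence and to its first two diagonals. Since the presheaves are $1$-truncated, the map becomes an equivalence after sheafification. ∎

**Proposition 3.5.** *The following statements hold for $G$-stacks.*

1. *$\mathsf h(U)\simeq C(U)$ for a test $G$-space $U$.*
2. *$\mathsf h([\mathcal X/\Gamma])\simeq\mathsf h(\mathcal X)_{h\Gamma}$ if $\Gamma$ is torsion-free and its action commutes with $G$.*
3. *$\mathsf h$ preserves coproducts, sequential colimits, and pushouts along inclusions of open substacks.*
4. *$\mathsf h(\mathcal X)\wedge C(Z)\simeq\mathsf h(\mathcal X\times Z)$ if $\mathcal X$ is admissible and $Z$ is a test space with trivial $G$-action.*

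*Proof.* The stalk of a $G$-stack at $(H,W,w)$ is the groupoid of homotopy $H$-fixed points of its ordinary stalk at $(W,w)$. We apply Lemma 3.4 in each case.

For (1), a germ of a local homeomorphism is a germ of an open embedding. For (2), homotopy $H$-fixed points commute with the quotient, since every homomorphism $H\to\Gamma$ is trivial.

For (3), homotopy $H$-fixed points of groupoids commute with coproducts and filtered colimits. An open substack $\mathcal U\subset\mathcal V$ is a union of components on each stalk. Hence
$$(\mathcal X\amalg_{\mathcal U}\mathcal V)_w\simeq\mathcal X_w\amalg(\mathcal V_w\setminus\mathcal U_w),\tag{3.6}$$
and homotopy fixed points preserve this decomposition. All the presheaf colimits involved are groupoid-valued.

For (4), the pairings in (C3) give a natural map. It is an equivalence for test spaces, and hence for Hausdorff $G$-spaces that are locally test spaces. Let $U_0$ be the disjoint union of representatives of all test $G$-spaces over $\mathcal X$, with Čech nerve $U_\bullet$. Then $|U_\bullet|\to\mathcal X$ is a stalkwise equivalence.

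The same holds for $|U_\bullet\times Z|\to\mathcal X\times Z$. Indeed, an equivariant structure on the germ of a product chart is given by arrows, and these have identity $Z$-component. So every equivariant germ is a product. Statement (4) follows by realization. ∎

## 4. Comparing $K$-Theory and Homology

In this section we construct the comparison map and relate it to the Bass delooping.

Let $\mathcal F\subset\mathcal C$ be the full subcategory of pairs $(O,T)$ with $T$ finite. Presheaves on $\mathcal F$ present $\Gamma$-$G$-spaces. A presheaf $M$ is *special* if $M(O,T)\simeq\prod_iM(O_i,O_i)$, where the $O_i$ are the orbits of $T$.

We use the Segal–Shimakawa theorem in the following form [Sh, Os, MMO]. If $M$ is special, then the $G$-spectrum
$$\operatorname*{colim}_{(O,T)\to M}C(O,T)$$
is connective, and its $H$-fixed infinite loop space is the group completion of $M(G/H,G/H)$. The spectrum $K_G(\mathcal D)$ comes from $M(O,T)=\mathrm{Map}(T,\mathcal D^\simeq)^{hG}$.

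**Definition 4.1.** For $\mathcal X\in\mathcal A_G$ and a CW complex $B$, let $M(\mathcal X;B)(O,T)$ be the classifying space of the following data:

- a compact test $G$-space $Y$ with $G$-maps to $T$ and $\mathcal X$;
- a $G$-equivariant $\mathbb R$-torsor $L$ on $Y$;
- a point $g$ of the mapping space $\mathrm{Map}(Y/G,B)$.

A morphism of $\mathcal F$ acts by pulling back over orbits, relabeling, and discarding the part labeled by the basepoint. This presheaf is special. Its $G$-spectrum is $K(\mathcal X;B)$.

Writing $t\colon Y\to T$ for the labeling, the formula $\varphi\mapsto(y\mapsto\varphi(t(y))\wedge g(y))$ defines a map $C(O,T)\to C(O,Y;B)$. It is continuous in $g$. It is natural in the other data, whose morphisms are fiberwise open and closed embeddings of the spaces $Y$. Taking colimits and using (C3) gives
$$\sigma\colon K(\mathcal X;B)\to\mathsf h(\mathcal X)\wedge B_+,$$
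a natural transformation of homotopy functors of $B$, natural also in $\mathcal X$.

**Definition 4.2.** The stack $\mathcal X$ is *saturated* if $\sigma$ is a connective cover for every $B$.

Since the spaces $Y$ are compact, $K(\mathcal X;B)$ preserves sequential colimits in $\mathcal X$ and directed unions in $B$. In particular, it suffices to test saturation on finite complexes.

**Proposition 4.3.** *Suppose $\mathcal X\in\mathcal A_G$.*

1. *For torsion-free $\pi$ there is a natural equivalence $K_G(\mathsf P(\mathcal X)[\pi])\simeq K(\mathcal X;B\pi)$.*
2. *The map $\sigma$ induces a natural map $\mathbb K_G\mathsf P(\mathcal X)\to\mathsf h(\mathcal X)$.*
3. *Suppose $\theta\colon\mathsf h(\mathcal X)\to E$ is such that $\theta\sigma\colon K(\mathcal X;B)\to E\wedge B_+$ is a connective cover for every torus $B$. Then the composite $\mathbb K_G\mathsf P(\mathcal X)\to E$ is an equivalence.*

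*Proof.* By Proposition 2.4, the left side of (1) classifies the data of Definition 4.1 with $g$ replaced by a $G$-equivariant $\pi$-torsor on $Y$. Stabilizers act trivially on its fibers, since $\pi$ is torsion-free. So it descends to $Y/G$, where such torsors are classified by $\mathrm{Map}(Y/G,B\pi)$. This identification is natural for functors between torsion-free groupoids, and therefore respects assembly maps.

By (1) and Corollary 1.3(1), $B_n\mathsf P(\mathcal X)$ is the total cofiber of the cube
$$S\mapsto K(\mathcal X;T^S),\qquad S\subset\{1,\dots,n\}.$$
Thus $\sigma$ gives maps $B_n\to\Sigma^n\mathsf h(\mathcal X)$. They are compatible with the structure maps, because natural transformations commute with assembly. This proves (2).

The cube is split by the projections between tori, so its total cofiber commutes with $\tau_{\ge0}$. In (3) we therefore have $\Sigma^{-n}B_n\simeq\tau_{\ge-n}E$, compatibly with the maps to $E$. ∎

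## 5. Toeplitz Cells

In this section we realize certain mapping cones in $\mathrm{Sp}^G$ by gluing stacks.

**Definition 5.1.** Suppose $\Gamma$ is the fundamental group of a finite aspherical complex, and $f\colon Y\to X$ is a proper map of test $(G\times\Gamma)$-spaces. Form the test space
$$W=\big((\mathbb Z\cup\{+\infty\})\times Y\big)\cup_fX,$$
in which $(m,y)$ converges to $f(y)$ as $m\to+\infty$. The group $\mathbb Z$ shifts $m$ and fixes $X$. The *cell* of $f$ is the open inclusion
$$\mathcal U=[Y/\Gamma]\subset\mathcal V=[W/(\Gamma\times\mathbb Z)].$$
Write $p\colon W\to X$ for the projection. Write $W_m$ for the open and closed subspace consisting of $X$ and the copies of $Y$ with index at least $m$.

**Lemma 5.2.** *Under $\mathsf h(\mathcal U)=C(Y)_{h\Gamma}$, there is an equivalence*
$$\mathsf h(\mathcal V)\simeq\mathrm{cofib}\big(f^*\colon C(X)_{h\Gamma}\to C(Y)_{h\Gamma}\big)\vee C(X)_{h\Gamma}.$$

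*Proof.* Define $a,b\colon C(X)\to C(Y\amalg X)$ as pullback along $(f,1)$ and extension by zero, respectively. Let $u\colon C(Y\amalg X)\to C(W)$ be pullback along
$$1\amalg p\colon W_0=Y\amalg W_1\to Y\amalg X,$$
followed by extension by zero. If $t$ denotes the shift, then $ub=tua$. So $(ua,u)$ is a map of parallel pairs
$$\big(a,b\colon C(X)\rightrightarrows C(Y\amalg X)\big)\longrightarrow\big(1,t\colon C(W)\rightrightarrows C(W)\big).$$
Restriction to $X$ maps both pairs compatibly to $(1,1\colon C(X)\rightrightarrows C(X))$. On the fibers, the induced map of coequalizers is the equivalence $C(Y)\to C(\mathbb Z\times Y)_{h\mathbb Z}$.

Hence $C(W)_{h\mathbb Z}$ is the cofiber of $a-b=(f^*,0)$. Everything is $\Gamma$-equivariant, so Proposition 3.5 gives the result. ∎

**Example 5.3.** Let $\mathcal Z$ be the cell of $\{0\}\to[0,\infty)$, with $\Gamma=1$. Since $C([0,\infty))=0$, the inclusion $\mathrm{pt}\to\mathcal Z$ induces $\mathbb S\simeq\mathsf h(\mathcal Z)$.

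The shift fixes the open subset $(0,\infty)\cong\mathbb R$ of $W$. The complement is the space associated with $\mathrm{pt}\to\mathrm{pt}$, where the class of the point vanishes by Lemma 5.2. By (C1), the equivalence above therefore factors as
$$\mathbb S\xrightarrow{\ z\ }C(\mathbb R)\wedge T^1_+=\mathsf h(\mathbb R\times B\mathbb Z)\longrightarrow\mathsf h(\mathcal Z).$$
For admissible $\mathcal X$, the maps $\mathcal X\to\mathcal X\times\mathcal Z\to\mathcal X\times\mathcal Z^2\to\cdots$ are faithful $\mathsf h$-equivalences by Proposition 3.5. We write $\mathcal X\times\mathcal Z^\infty$ for their colimit.

Fix a torsion-free acyclic group $A$ with an embedding of each group $\Gamma$ allowed in Definition 5.1. To obtain one, apply the mitosis construction of [BDH] to the direct sum of these groups. It embeds any group in an acyclic group using only products, HNN extensions, and increasing unions. These operations preserve torsion-freeness.

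**Definition 5.4.** Given cells $\mathcal U_c\subset\mathcal V_c$ and $G$-maps $\mathcal U_c\to\mathcal X$, *attaching* these cells means forming
$$\mathcal X'=(\mathcal X\times BA)\amalg_{\coprod\mathcal U_c}\coprod\mathcal V_c.$$
The $BA$-components of the attaching maps come from the embeddings $\Gamma_c\to A$.

The *boundary map* of a cell is the composite
$$\partial\colon C(X)_{h\Gamma}\to C(Y)_{h\Gamma}\to\mathsf h(\mathcal X).$$
Given $\theta\colon\mathsf h(\mathcal X)\to E$, the cell is *$\theta$-null* if $\theta\partial\simeq0$.

**Lemma 5.5.** *Suppose $\mathcal X$ is admissible.*

1. *The stack $\mathcal X'$ is admissible, and $\mathcal X\to\mathcal X'$ is faithful.*
2. *Each boundary map becomes null in $\mathsf h(\mathcal X')$. If all the cells are $\theta$-null, then $\theta$ extends to $\mathsf h(\mathcal X')$.*
3. *A sequential colimit of admissible stacks along faithful maps is admissible.*

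*Proof.* The maps $\mathcal U_c\to\mathcal X\times BA$ are faithful, because $\Gamma_c\to A$ is injective. By (3.6), the arrow spaces of $\mathcal X\times BA$ and of each $\mathcal V_c$ embed as open subspaces of those of $\mathcal X'$. Any two arrows with the same source and target lie in a common one of these Hausdorff subspaces. This proves (1), including the condition on isotropy.

Since $A$ is acyclic, $\mathsf h(\mathcal X\times BA)\simeq\mathsf h(\mathcal X)$. So (2) follows from Proposition 3.5(3) and Lemma 5.2. In (3), the arrow spaces are increasing unions of open Hausdorff subspaces, and the isotropy groups are increasing unions of torsion-free groups. ∎

## 6. Killing Classes

Throughout this section, fix $\mathcal X\in\mathcal A_G$ and $\theta\colon\mathsf h(\mathcal X)\to E$. We show that classes mapping to zero in $E$ can be killed by $\theta$-null cells, first in $K$-theory and then in homology. We never need to compute the $K$-theory of the resulting stack.

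**Proposition 6.1.** *Suppose $B$ is a finite complex and $O=G/H$. Assume every element of $\pi_0^H(E\wedge B_+)$ is the image of a point of $M=M(\mathcal X;B)(O,O)$. Then each $x\in\pi_j^HK(\mathcal X;B)$ with $\theta\sigma(x)=0$ vanishes after attaching at most two $\theta$-null cells.*

*Proof.* Write $\tau\colon M\to\Omega^\infty(E\wedge B_+)^H$ for the map induced by $\theta\sigma$.

*Step 1: Representing $x$ by a family.* If $j=0$, write $x=[a]-[b]$. Choose $r\in M$ with $\tau(r)=-\tau(a)$. It suffices to kill the two points $a+r$ and $b+r$, both of which have null image.

Suppose $j>0$. The class $x$ comes from a union $M'$ of components indexed by a finitely generated submonoid of $\pi_0M$. Let $m$ be the sum of the generators. By the group completion theorem in the form of [RW], the telescope of $+m$ on $M'$ maps acyclically to the group completion of $M'$.

Pulling back along $x$ gives an acyclic map $F'\to S^j$. Choose a connected finite subcomplex $F$ of a CW model of $F'$ such that $F\to S^j$ has a stable section. The map from $F$ to the telescope factors, up to homotopy, through some stage $k$.

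Add to the resulting map $F\to M$ a point $r$ with $\tau(r)=-k\tau(m)$. This gives $\rho\colon F\to M$ such that $\tau\rho$ is null. Moreover, $x$ lies in the image of the induced map
$$\pi_j\Sigma^\infty F_+\to\pi_j^HK(\mathcal X;B).$$

By Leary's theorem [Lea, Theorem A], a finite complex receives a homology equivalence from a finite locally CAT(0) cubical complex. So we may assume $F=B\Gamma$, with $E\Gamma$ a proper CAT(0) space on which $\Gamma$ acts freely and cocompactly. The case $j=0$ has this form with $\Gamma=1$. It remains to kill $\rho$ stably.

*Step 2: Constructing the cell.* The family $\rho$ consists of:

- a compact $(G\times\Gamma)$-space $Y$ over $O$, with a $G$-map $[Y/\Gamma]\to\mathcal X$;
- a $(G\times\Gamma)$-equivariant $\mathbb R$-torsor $L$ on $Y$;
- a $G$-invariant map $g\colon Y\times_\Gamma E\Gamma\to B$.

Choose an equivariant section $s$ of $L$ over $Y\times E\Gamma$, using a partition of unity on the $\Gamma$-quotient and averaging over $G$. Fix a metric on $B$, and put
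$$\omega(t)=\sup\{d(g(y,a),g(y,b))+|s(y,a)-s(y,b)|:y\in Y,\ d(a,b)\le t\}.$$
By cocompactness, $\omega(t)$ is finite and tends to zero with $t$.

Let $\widetilde X_0$ be the space of maps $E\Gamma\to B\times\mathbb R$ with modulus of continuity $\omega$, with the topology of locally uniform convergence. Put $X_0=\widetilde X_0/\mathbb R$. This is a compact metrizable $\Gamma$-space by Arzelà–Ascoli. It carries the equivariant torsor $\widetilde X_0$ and an evaluation map $X_0\times_\Gamma E\Gamma\to B$.

For $\ell\in L_y$, the formula
$$\ell\mapsto\big(a\mapsto(g(y,a),\ \ell-s(y,a))\big)$$
defines an equivariant map $L\to\widetilde X_0$. It induces a $(G\times\Gamma)$-map $f\colon Y\to X=O\times X_0$. Both $L$ and $g$ are pulled back along $f$. We attach the cell of $f$ along $[Y/\Gamma]\to\mathcal X$.

*Step 3: The cell is $\theta$-null.* The geodesic contraction of $E\Gamma$ consists of $1$-Lipschitz maps. Precomposition with it deformation retracts $X_0$ onto the constant maps. So the $\Gamma$-equivariant inclusion $B\to X_0$ is an underlying homotopy equivalence. Restriction along it gives
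$$C(X)_{h\Gamma}\simeq O_+\wedge B\Gamma_+\wedge DB_+.$$
Evaluation restricts to the identity of $B$, whose class in $C(B;B)\simeq DB_+\wedge B_+$ is the coevaluation. Since $g$ is pulled back from evaluation, $\theta\partial$ is adjoint to
$$\tau\rho\colon O_+\wedge B\Gamma_+\to E\wedge B_+.$$
This map is null by Step 1.

*Step 4: The family vanishes.* Pull back the torsor and the evaluation map along $p$ to the compact space $W_0$. This gives a family $\rho_\infty\colon B\Gamma\to M(\mathcal V;B)(O,O)$. Let $\rho_Y$ be its restriction to $\{0\}\times Y$. The decomposition $W_0=Y\amalg W_1$ and the shift $W_0\cong W_1$ give
$$\rho_\infty\simeq\rho_Y+\rho_\infty.$$
So $\rho_Y$ is null after group completion.

Over $\mathcal X\times BA$, the family $\rho$ extends to a family parametrized by $B\Gamma\times BA$. Its restriction along $(1,*)$ is $\rho$. Its restriction along the graph of $\Gamma\to A$ is the image of $\rho_Y$. Both are sections of $B\Gamma\times BA\to B\Gamma$, which is a stable equivalence. Hence they are stably homotopic, and $\rho$ is stably null in $K(\mathcal X';B)^H$. ∎

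**Proposition 6.2.** *Suppose $x\in\pi_k\Phi^H\mathsf h(\mathcal X)$ and $\theta(x)=0$. Extend $\theta$ along the equivalences of Example 5.3. Then, for some $n$, the class $x$ vanishes after attaching one $\theta$-null cell to $\mathcal X\times\mathcal Z^n$.*

*Proof.* *Step 1: A finite diagram.* The spectrum $\Phi^H\mathsf h(\mathcal X)$ is the colimit of the spectra $\Phi^HC(U_o)$, indexed by objects $(O,U)$ over $\mathcal X$ together with $o\in O^H$. The class $x$ comes from a finite subcomplex of the nerve of this indexing category.

A finite simplicial set receives a cofinal map from a finite poset [Lu, 4.2.3.16]. After subdivision, we may take this to be the poset of nonempty faces of a simplicial complex on vertices $\{1,\dots,n\}$.

We obtain test $H$-spaces $U_a$ over $\mathcal X$, indexed by the faces $a$, with compatible open embeddings $U_a\to U_b$ for $a\subset b$. The class $x$ comes from $\Phi^H\operatorname{colim}_aC(U_a)$.

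*Step 2: A single space.* Put
$$N_a=\{t\in\mathbb R^n:t_v>0\text{ for }v\in a,\text{ and }\{v:t_v\ge0\}\text{ is a face}\}.$$
This set is open. It is star-shaped about the point with coordinates $1$ on $a$ and $-1$ elsewhere. So $C(N_a)\to C(\mathbb R^n)$ is an equivalence.

Glue the spaces $U_a\times N_a$ along the open subsets $U_a\times N_b$, for $a\subset b$, to obtain $U$. Every point of $U$ over a given $t\in\mathbb R^n$ lies in the chart indexed by $\{v:t_v>0\}$. So $U$ is Hausdorff, and hence is a test $H$-space. This index is the largest among the charts containing the point, so the maps of the charts glue to an $H$-map $U\to\mathcal X\times\mathbb R^n$.

The map
$$\operatorname*{colim}_aC(U_a)\wedge S^{-n}\simeq\operatorname*{colim}_{a\subset b}C(U_a\times N_b)\longrightarrow\mathsf h(\mathcal X\times\mathbb R^n)=\mathsf h(\mathcal X)\wedge S^{-n}$$
factors through $C(U)$. Thus $x\wedge1$ comes from $\Phi^HC(U)$.

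*Step 3: Constructing the cell.* By (C4), after increasing $n$, this class is represented by a based $H$-map $U^+\to S^V$. Write
$$\alpha\colon S^{-V}\to C(U)\to\mathsf h(\mathcal X)\wedge S^{-n}$$
for the resulting $H$-map.

The composite $(\theta\wedge1)\alpha$ is null on geometric fixed points. Geometric fixed point groups are obtained by inverting the Euler classes of representations without fixed vectors. So the composite becomes null after adding such a representation to $V$. This does not change $\Phi^H\alpha$.

Let $Y\subset U$ be the preimage of $V$. The map $Y\to V$ is proper. Take the cell of $G\times_HY\to G\times_HV$, with $\Gamma=\mathbb Z^n$ acting trivially. Attach it along the map induced by
$$Y\times B\mathbb Z^n\to\mathcal X\times(\mathbb R\times B\mathbb Z)^n\to\mathcal X\times\mathcal Z^n.$$
Its boundary map is adjoint to
$$S^{-V}\wedge T^n_+\xrightarrow{\alpha\wedge1}\mathsf h(\mathcal X)\wedge S^{-n}\wedge T^n_+\longrightarrow\mathsf h(\mathcal X)\wedge\mathsf h(\mathcal Z)^{\wedge n}.$$
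The cell is $\theta$-null because $(\theta\wedge1)\alpha$ is null. By Example 5.3, the image of $x$ in the last term is the image of $x\wedge z^{\wedge n}$. It therefore lies in the image of the boundary map on $\Phi^H$, and vanishes by Lemma 5.5. ∎

## 7. Equivalences of Homotopy Theories

In this section we iterate the preceding constructions in diagram categories and deduce the main results.

**Theorem 7.1.** *Suppose $I$ is a small category, $\mathcal X\colon I\to\mathcal A_G$ and $E\colon I\to\mathrm{Sp}^G$ are diagrams, and $\theta\colon\mathsf h\mathcal X\to E$ is a map. Then there is a map $\mathcal X\to\mathcal X'$ to a diagram of saturated stacks such that $\theta$ extends to an equivalence $\mathsf h\mathcal X'\simeq E$.*

*Proof.* For $i\in I$, write $i_!$ for the left adjoint of evaluation at $i$. It is given by coproducts, so it commutes with $\mathsf h$. Let $B$ run through representatives of the finite complexes.

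*Surjectivity.* For each $i,H,B$, each $j\ge0$, and each class $y\in\pi_j^H(E_i\wedge B_+)$, consider the stack $(G/H\times B)\times B\mathbb Z^j$. Its homology is
$$G/H_+\wedge DB_+\wedge T^j_+.$$
Map this to $E_i$ by collapsing to the top cell of $T^j$ and applying the adjoint of $y$.

The compact space $G/H\times B$, with its projection to $B$ and the trivial torsor, forms a family over $T^j$. Its image under $\theta\sigma$ is the collapse map followed by $y$. The collapse has a stable section. So $y$ lies in the image of $K$-theory, and for $j=0$ it is the image of a point.

Let $\mathcal X^0$ be the coproduct of $\mathcal X$ with $i_!$ of all these stacks. The hypothesis of Proposition 6.1 holds for $\mathcal X^0$ and for every later stage.

*Injectivity.* Given $\mathcal X^r$ with its map $\theta$ to $E$, extend $\theta$ to $\mathcal X^r\times\mathcal Z^\infty$. For every $i$, choose $\theta$-null cells as follows.

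- Use Proposition 6.1 for each class in the kernel of $\pi_j^HK(\mathcal X_i^r;B)\to\pi_j^H(E_i\wedge B_+)$.
- Use Proposition 6.2 for each class in the kernel of $\pi_k\Phi^H\mathsf h(\mathcal X_i^r)\to\pi_k\Phi^HE_i$.

Attach all the diagrams $i_!\mathcal U\subset i_!\mathcal V$ to $\mathcal X^r\times\mathcal Z^\infty$, obtaining $\mathcal X^{r+1}$. At each object of $I$ this is an attachment as in Definition 5.4. By Lemma 5.2 and adjunction, $\theta$ extends as a map of diagrams.

Let $\mathcal X'=\operatorname{colim}_r\mathcal X^r$, with its map $\theta'$ to $E$. Its values are admissible by Lemma 5.5. Both $K$ and $\mathsf h$ preserve this colimit. Hence each $\theta'_i\sigma$ is a connective cover, and $\theta'_i$ is injective on all geometric fixed point homotopy groups.

By Proposition 4.3(3), $\theta'_i$ has a section. It is therefore an equivalence on all geometric fixed points, and so an equivalence. It follows that $\mathcal X'_i$ is saturated. ∎

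*Proof of Theorem A.* Apply Theorem 7.1 to the empty stack and the map $0\to E$. This gives a saturated $\mathcal X$ with $\mathsf h(\mathcal X)\simeq E$. By Proposition 4.3, both asserted equivalences hold for $\mathsf P(\mathcal X)$. This category is positive, and it is idempotent complete by Proposition 2.4. Corollary 1.3(2) replaces it by a unital $G$-semiring. ∎

*Proof of Theorem B.* The first assertion is Theorem 7.1 with $\theta=1$. Proposition 4.3 identifies $\mathbb K_G\mathsf P$ with $\mathsf h$ on saturated stacks.

Let $\mathcal A$ be either $\mathcal A_G$ or $\mathcal A_G^{\mathrm{sat}}$. The localization of $\mathcal A$ is presented by its classification diagram [MG]. In degree $n$, this is the classifying space of the category of diagrams $[n]\to\mathcal A$ and pointwise weak equivalences. So it suffices to prove that each fiber $\mathcal L$ of
$$\mathrm{Fun}([n],\mathcal A)\to\mathrm{Fun}([n],\mathrm{Sp}^G)$$
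is weakly contractible.

Let $\mathcal L$ be the fiber over $E$. By Theorem 7.1, it contains an object $\mathcal Y$. Suppose $\mathcal X\colon J\to\mathcal L$ is a functor from a finite poset. Apply Theorem 7.1 over $J\times[n]$ to the fold map
$$\mathsf h(\mathcal X\amalg\mathcal Y)\simeq E\vee E\to E.$$
The result is a functor $\mathcal X'\colon J\to\mathcal L$ with natural transformations $\mathcal X\to\mathcal X'\leftarrow\mathcal Y$. Thus $|\mathcal X|$ is homotopic to the constant map at $\mathcal Y$.

By subdivision, every map from a sphere to $|\mathcal L|$ is represented by such a functor. Hence $\mathcal L$ is weakly contractible. So $\mathsf h$ is an equivalence of homotopy theories on both categories, and the inclusion is one by two-out-of-three. ∎

Theorem B shows that $\mathrm{Sp}^G$, with all its mapping spaces, is a retract of the localization of semiadditive $G$-categories at the $\mathbb K_G$-equivalences. The last result shows that one cannot expect an equivalence without restricting the input.

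**Proposition 7.2.** *For $G=1$, the functor $\mathbb K$ from all semirings to spectra is not an equivalence of homotopy theories.*

*Proof.* Interchanging the first two Laurent variables defines a natural automorphism of $\mathbb K$. If $\mathbb K$ were a localization, this would come from an automorphism of the identity functor of spectra. It would then act on $\pi_{-2}$ by a sign.

Take $R=C(S^1,\mathbb R_{\ge0})$. Proposition 2.4 and the partition of unity argument in its proof give $\mathsf P(R)\simeq\mathsf P(S^1)$. The objects of $\mathsf P(S^1)$ are the finite covers of the circle. Keeping only the components of degree one gives a natural map
$$K(S^1;B)\to\Sigma^\infty\mathrm{Map}(S^1,B)_+.$$
With $\Lambda=\mathrm{Map}(S^1,S^1)$, we obtain
$$\pi_{-2}\mathbb K(R)\to\operatorname*{colim}_n\widetilde H_{n-2}(\Lambda^{\wedge n};\mathbb Z).$$
The transition maps are induced by the inclusion of the constant loops. They are injective, because the constant loops are a retract of $\Lambda$.

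Let $e_d\in\widetilde H_0(\Lambda)$ be the basis element for the component of degree $d\ne0$. The identity cover, with a map to $T^2$ of bidegree $(1,2)$, has image $e_1\otimes e_2$. Interchanging the variables gives $e_2\otimes e_1$, which is not $\pm e_1\otimes e_2$. ∎

## 8. Open Questions

**Question 8.1.** Which commutative ring spectra are the Bass $K$-theory of commutative semirings? The cells of Section 5 do not respect products.

**Question 8.2.** Is every finite spectrum the Bass $K$-theory of a finitely presented semiring?
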